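# When Can Trade-Off Functions Be Tested in Polynomial Time?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Wang and Ma showed that the trade-off function of two unknown distributions can be tested when the Neyman–Pearson regions lie in a class of finite VC dimension. They left the computational side of the problem open: for halfspaces in $\mathbb R^d$, their test takes time $n^{O(d)}$. We show that tractability depends on whether these halfspaces are parallel.

If the likelihood ratio is a monotone function of an unknown linear statistic, we give a test and a simultaneous confidence band whose sample size and running time are polynomial in $d$ and the inverse separation. No smoothness, margin or moment condition is needed, and type I error is controlled for all distributions. This covers every halfspace-attainable pair with full support. The same method properly learns monotone single-index regression models in polynomial time under every design distribution, without the Lipschitz and norm bounds required by the Isotron algorithm.

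In contrast, a polynomial-time test for all halfspace-attainable pairs would yield a polynomial-time quantum algorithm for worst-case lattice problems, even in regimes where $d^{1.01}$ samples suffice.

## 1 Introduction

Suppose the data suffice to show that two distributions are easy to tell apart. Can the evidence be found in reasonable time? A privacy auditor meets this question whenever a mechanism has high-dimensional output. The guarantee under audit is a lower bound on the trade-off function $T(P,Q)$ of two output distributions [DRS22]. Refuting it usually means finding a good rejection region among exponentially many candidates.

Shi, Wang and Ma [SWM26] developed the statistical theory. They call a pair $\mathcal S$-attainable if its likelihood-ratio level sets belong to a class $\mathcal S$, and prove that such pairs are testable exactly when $\mathcal S$ has finite VC dimension. Their test solves weighted classification problems over $\mathcal S$. This is fast in their motivating example, a monotone likelihood ratio (MLR) on the line. For halfspaces in $\mathbb R^d$, the exponent of the running time grows with $d$. They pose the statistical–computational trade-off as an open problem.

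We study the two natural extensions of the MLR model to $\mathbb R^d$. In the first, the likelihood ratio is monotone along an unknown direction, so its level sets are parallel halfspaces. In the second, its level sets are arbitrary halfspaces. Both can be tested at separation $\varepsilon$ from $\widetilde O(d/\varepsilon^2)$ samples.

Our main result is that the first model can be tested in time polynomial in $d$ and $1/\varepsilon$, with no further assumption on the distributions. Behind it is a regression theorem. Suppose that
$$\mathbb E[B\mid Z]=u(\langle w,Z\rangle)$$
for a bounded response $B$, an unknown vector $w$ and an unknown nondecreasing link $u$. We fit such a model to any accuracy in polynomial time, for every law of $Z$. The algorithms of Kalai [Kal04] and Kalai and Sastry [KS09] depend polynomially on a Lipschitz constant for $u$ and on norm bounds for $w$ and $Z$. Blum, Frieze, Kannan and Vempala [BFKV98] removed the analogous margin condition for a link with a single step. To our knowledge, no earlier polynomial-time algorithm allows both an arbitrary monotone link and an arbitrary design.

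The main tool is an inequality for finite point sets. From the points alone we compute a short list of bounded functions. Every monotone function of a linear statistic correlates with some member of the list, in proportion to its $L^1$ distance from a constant. The loss is $O(d^3\log n)$, however badly the points are conditioned.

The second model is computationally hard under a standard lattice assumption. Hardness holds for every nontrivial piecewise-linear benchmark, including those of tolerant testing and approximate differential privacy. For closeness testing it holds even when the likelihood ratio takes only three values. Thus exact attainability by halfspaces does not make trade-off testing tractable.

**Paper organization.** Section 2 defines the problem and the two models. Section 3 states the inequality and applies it to closeness testing. Section 4 treats general benchmarks, confidence bands and misspecification. Section 5 learns the direction, and Section 6 proves hardness. Sections 7 and 8 discuss earlier work and remaining questions. Proofs are in the appendices.

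## 2 Problem formulation

### 2.1 The testing problem

For distributions $P,Q$ on $\mathbb R^d$, let
$$T(P,Q)(\alpha)=\inf\{E_Q[1-\varphi]:\ 0\le\varphi\le1,\ E_P[\varphi]\le\alpha\}.$$
The trade-off functions are the convex, continuous, nonincreasing $f:[0,1]\to[0,1]$ with $f(\alpha)\le1-\alpha$ [DRS22]. We extend them by zero on $[1,\infty)$ and write $\succeq$ for the pointwise order. For $\varepsilon>0$, the relaxed benchmark is
$$f^\varepsilon(\alpha)=\bigl(f(\alpha+\varepsilon)-\varepsilon\bigr)_+ .$$
Given independent samples $X_{1:n}\sim P$ and $Y_{1:n}\sim Q$, we test
$$H_0:\ T(P,Q)\succeq f_0\qquad\text{versus}\qquad H_1:\ T(P,Q)\not\succeq f_0^\varepsilon. \tag{1}$$

We first pass to labelled data. Draw independent uniform signs $B_i$, and set $Z_i=X_i$ if $B_i=-1$ and $Z_i=Y_i$ otherwise. Then $Z_i\sim\mu=(P+Q)/2$. The regression function $\eta(z)=\mathbb E[B_i\mid Z_i=z]$ satisfies
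$$dP=(1-\eta)\,d\mu,\qquad dQ=(1+\eta)\,d\mu .$$
In particular, $\eta$ and the likelihood ratio have the same level sets.

### 2.2 Two high-dimensional models

A *monotone ridge function* has the form $z\mapsto u(\langle w,z\rangle)$, with $w\in\mathbb R^d$ and $u:\mathbb R\to[-1,1]$ nondecreasing.

**Definition 2.1.** A pair belongs to the *directional MLR model* $\mathcal M_{\rm dir}$ if $\eta$ equals a monotone ridge function $\mu$-a.e. It belongs to the *halfspace-attainable model* $\mathcal M_{\rm half}$ if each likelihood-ratio level set equals, $\mu$-a.e., an open or closed halfspace, $\emptyset$ or $\mathbb R^d$.

Clearly $\mathcal M_{\rm dir}\subseteq\mathcal M_{\rm half}$. The two models differ only through the support.

**Proposition 2.1.** *If $(P,Q)\in\mathcal M_{\rm half}$ and $\mu$ charges every nonempty open set, then $(P,Q)\in\mathcal M_{\rm dir}$.*

See Appendix B.1 for the proof.

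### 2.3 Two examples

**Example 1: subsampled mechanisms.** Let $R_0,R_1$ belong to an exponential family with sufficient statistic $z$ and unknown base measure. For unknown $0\le a\le b\le1$, the pair
$$P=(1-a)R_0+aR_1,\qquad Q=(1-b)R_0+bR_1$$
lies in $\mathcal M_{\rm dir}$. This includes the subsampled Gaussian mechanism. With quadratic features it includes Gaussian components with different covariances, and Ising models at any temperature. The pair stays in the model if both distributions pass through the same unknown selection rule.

**Example 2: binary choice.** Let $B=\operatorname{sign}(\langle w,Z\rangle-U)$, where $U$ is independent of $Z$ and has an unknown law. Then $\mathbb E[B\mid Z]$ is a monotone ridge function. The same holds for a halfspace with random classification noise.

### 2.4 Computational conventions

Our sample sizes do not depend on the bit length of the observations. On rational inputs, all our algorithms run in time polynomial in the input length. Those of Sections 3 and 4 also use only $\operatorname{poly}(n,d)$ arithmetic operations, comparisons and square roots on real inputs. The benchmark is accessed by evaluation. The letter $C$ denotes a universal constant that may change between appearances.

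## 3 A motivating example: closeness testing

For $f_0(\alpha)=1-\alpha$, the task is to decide whether $\eta$ vanishes. Under directional MLR, $\eta(Z)$ has nonnegative covariance with $\langle w,Z\rangle$, which suggests comparing the two sample means. Without moment conditions, a few extreme observations can hide this signal. The next theorem supplies bounded statistics to use instead. Throughout, $n\ge3$ and
$$K=50(d+1)^3\log n .$$

**Theorem 3.1 (Label-free witnesses).** *Let $z_1,\dots,z_n\in\mathbb R^d$ and $\emptyset\ne A\subseteq[n]$. From $(z_i)_{i\in A}$ one can compute, in deterministic polynomial time, a set $\Phi(A)\subseteq[-1,1]^A$ of at most $2(d+1)n$ vectors with the following property. For every monotone ridge function $\eta$ and every $v\in\mathbb R$,*
$$\sum_{i\in A}|\eta(z_i)-v|\ \le\ K\max_{\phi\in\Phi(A)}\sum_{i\in A}\bigl(\eta(z_i)-v\bigr)\phi_i. \tag{2}$$

See Appendix B.2 for the proof.

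The construction appends a constant coordinate to each point and applies a Forster transform, which makes the normalized points nearly isotropic. Normalization gives each point a known weight. A weighted covariance inequality then bounds $|\eta-v|$ on the points of large weight, which make up an $\Omega(1/d)$ fraction. We remove these points and repeat.

**Corollary 3.1.** *Let $\delta\in(0,1)$ and $\lambda=\sqrt{2n\log(4(d+1)n/\delta)}$. Consider the test that rejects when $\max_{\phi\in\Phi([n])}\sum_iB_i\phi_i>\lambda$. Its type I error is at most $\delta$ whenever $P=Q$. Its type II error is at most $\delta$ for every pair in $\mathcal M_{\rm dir}$ with $d_{\rm TV}(P,Q)\ge3K\lambda/n$.*

See Appendix B.3 for the proof. Closeness testing is therefore possible in polynomial time at separation $\widetilde O(d^3/\sqrt n)$.

## 4 General benchmarks

A general benchmark requires estimating $\eta$. We maintain a prediction for each sample point and apply Theorem 3.1 to groups of points with nearly equal predictions. If the predictions are inaccurate, the theorem supplies a direction in which to improve them.

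### 4.1 Estimating the regression function on the sample

In this subsection, $(Z_i,B_i)$ are i.i.d. from any distribution on $\mathbb R^d\times[-1,1]$, with regression function $\eta$. Put $\eta_i=\eta(Z_i)$ and $\langle a,b\rangle_n=n^{-1}\sum_ia_ib_i$. We measure misspecification by
$$\zeta=\inf\bigl\{\mathbb E|\eta(Z)-\eta^\circ(Z)|:\ \eta^\circ\text{ a monotone ridge function}\bigr\}.$$

**Algorithm 1.** Given an accuracy $\gamma$, set $q=\lceil10K/\gamma\rceil$ and $\tau=1/q$. Partition $[-1,1]$ into $q$ intervals of length $2\tau$. Start from $g=0\in\mathbb R^n$ and repeat the following at most $q^2$ times.

1. Partition $[n]$ into cells according to the interval containing $g_i$.
2. In each nonempty cell $A$, choose $\phi\in\Phi(A)$ maximizing $\sum_{i\in A}(B_i-g_i)\phi_i$. Join these choices into one vector $\phi\in[-1,1]^n$.
3. If $\langle B-g,\phi\rangle_n\le3\tau$, stop. Otherwise replace $g$ by $g+\tau\phi$, clipped to $[-1,1]^n$.

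Return $g$.

**Proposition 4.1.** *Let $\gamma,\delta\in(0,1/2)$ and $n\ge Cd^{15}\gamma^{-5}\log^6(d/(\gamma\delta))$. With probability at least $1-\delta$, the output satisfies*
$$\sup_{v\in\mathbb R}\Bigl|\frac1n\sum_{i:\,g_i>v}(B_i-\eta_i)\Bigr|\le\gamma, \tag{3}$$
$$\frac1n\sum_{i=1}^n|g_i-\eta_i|\le\gamma+2K\zeta. \tag{4}$$

See Appendix C.1 for the proof.

### 4.2 The test

Run Algorithm 1 on the labelled data with $\gamma=\varepsilon/8$. Let $\mathcal A$ be the family of sets $\{i:g_i>v\}$, $v\in\mathbb R$. It has at most $n+1$ members. For $A\in\mathcal A$, define
$$\hat\alpha_A=\frac2n\#\{i\in A:B_i=-1\}+\frac\varepsilon2,\qquad \hat\beta_A=1-\frac2n\#\{i\in A:B_i=1\}+\frac\varepsilon2 .$$
The test is
$$\psi=\mathbf 1\bigl\{\hat\beta_A<f_0(\hat\alpha_A)\text{ for some }A\in\mathcal A\bigr\}. \tag{5}$$

**Theorem 4.1.** *Let $\varepsilon,\delta\in(0,1/2)$ and $n\ge Cd^{15}\varepsilon^{-5}\log^6(d/(\varepsilon\delta))$. For every benchmark $f_0$, the test (5) runs in polynomial time and satisfies the following.*

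*(i) **Type I error, for all pairs.** If $T(P,Q)\succeq f_0$, it rejects with probability at most $\delta$.*

*(ii) **Type II error, under directional MLR.** If $T(P,Q)\not\succeq f_0^\varepsilon$ and $(P,Q)\in\mathcal M_{\rm dir}$, it rejects with probability at least $1-\delta$. The same holds if membership in $\mathcal M_{\rm dir}$ is weakened to $\zeta\le\varepsilon/(16K)$.*

See Appendix C.2 for the proof. By Proposition 2.1, part (ii) applies to every halfspace-attainable pair with full support.

### 4.3 Confidence bands

The points $(\hat\alpha_A,\hat\beta_A)$ do not depend on $f_0$, so the test can be inverted. Let $\hat U$ be the lower convex envelope of $(0,1)$, $(1,0)$ and those points with $\hat\alpha_A\le1$.

**Corollary 4.1.** *Take $n$ as in Theorem 4.1. For every pair, $\hat U\succeq T(P,Q)$ with probability at least $1-\delta$. If $\zeta\le\varepsilon/(16K)$, then with probability at least $1-\delta$,*
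$$\hat U\succeq T(P,Q)\succeq\hat U^\varepsilon .$$

See Appendix C.2 for the proof.

## 5 Learning the direction

Algorithm 1 predicts only at the sample points. One linear program turns these predictions into a direction.

**Theorem 5.1.** *Let $(Z,B)$ have any distribution on $\mathbb R^d\times[-1,1]$ whose regression function $\eta$ is a monotone ridge function, and let $\varepsilon\in(0,1/2)$. A polynomial-time algorithm uses $\widetilde O(d^{20}\varepsilon^{-10})$ observations and returns $\hat w\in\mathbb R^d$ and a nondecreasing $\hat u$ such that, with probability at least $9/10$,*
$$\mathbb E_Z\bigl(\hat u(\langle\hat w,Z\rangle)-\eta(Z)\bigr)^2\le\varepsilon .$$
*In the two-sample setting, let $T_{\hat w}$ be the trade-off function of the projections of $P$ and $Q$ onto $\hat w$. On the same event, $T_{\hat w}\succeq T(P,Q)\succeq T_{\hat w}^\varepsilon$.*

See Appendix D for the proof. For an auditor, the last statement gives one linear score that is nearly optimal at every false-positive rate.

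## 6 Hardness beyond parallel halfspaces

We use the continuous learning with errors (CLWE) problem of Bruna, Regev, Song and Tang [BRST21], in a rescaled form. In dimension $h$, an algorithm receives independent samples $(G,z)$ with $G\sim N(0,I_h)$ and $z\in\mathbb R/\mathbb Z$. It must distinguish two cases.

- *Uniform:* $z$ is uniform and independent of $G$.
- *Planted:* $z=\langle s,G\rangle+e\bmod1$. Here $e\sim N(0,\sigma^2)$ is independent noise, and $s$ is drawn once, uniformly from the sphere of radius $\sqrt h$.

**CLWE assumption.** For every constant $c>0$ and $\sigma=h^{-c}$, no randomized polynomial-time algorithm distinguishes the two cases with constant advantage for all large $h$.

By the main theorem of [BRST21], this assumption holds unless the worst-case lattice problems GapSVP and SIVP can be approximated within polynomial factors in quantum polynomial time.

**Theorem 6.1.** *Suppose the CLWE assumption holds. Fix $a>0$ and a piecewise-linear benchmark $f_0$ with $f_0(0)>0$ and efficiently computable vertices. No test with sample size and running time polynomial in $d$ solves (1) over $\mathcal M_{\rm half}$ at separation $\varepsilon=d^{-a}$, with both error probabilities at most $1/3$, for all large $d$.*

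See Appendix E for the proof.

By Theorem 4.2 of [SWM26], the same problem is solvable from $\widetilde O(d^{1+2a})$ samples when time is unrestricted. Theorem 6.1 therefore gives a statistical–computational gap under exact attainability. It applies even if type I error is controlled only within the model.

The reduction encodes the label as a tiny shift of $z$, and then multiplies the whole observation by a random scalar. Planted observations lie near a family of parallel hyperplanes. Rescaling erases the shift on every hyperplane except the one through the origin. The remaining likelihood ratio has level sets defined by cubic polynomials, which become halfspaces after a feature map.

**Remark 6.1.** For closeness testing, the proof gives two further boundaries. The hard regression function is an average of two halfspace signs, so Theorem 4.1 does not extend to monotone functions of two linear statistics. Before the feature map, it depends on a single linear statistic, and its level sets are intervals or complements of intervals. So monotonicity cannot be relaxed to unions of two intervals along an unknown direction.

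## 7 Related work

**Privacy auditing and distribution testing.** The testing problem, attainability, and the separation between validity and power come from [SWM26]. Audits that train a classifier and evaluate it on held-out data include [BSBV21] and, for whole trade-off curves, [Kos26]. Their power depends on the classifier. Theorem 5.1 supplies one with a polynomial-time guarantee throughout $\mathcal M_{\rm dir}$. Bun, Desai and Ferreira Pinto [BDF26] relate efficient testing against a fixed class of distinguishers to testable learning.

**Single-index models.** Classical estimators, such as maximum rank correlation [Han87] and monotone least squares [BDJ19], solve nonconvex problems. Efficient algorithms are known under Lipschitz and norm bounds [Kal04, KS09, KKKS11], and for general monotone links under Gaussian design [WZDD25]. The plan of finding a correlation within groups of similar predictions and then boosting is Kalai's [Kal04]. Algorithm 1 is a multicalibration iteration [HKRR18], analyzed by a standard description-length argument. The new ingredient is inequality (2), which makes the correlation independent of the link and the design.

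**Noisy halfspaces.** Margin-free learning with random noise began with [BFKV98]. Iteratively removing regions appears in [DGT19], and Forster transforms [For02] were used in [DKT21] to remove the dependence of the sample size on bit length. Converting an improper learner into a proper one appears in [CKMY20]. The guarantees of these works for Massart noise are stated in terms of an upper bound on the noise rate, which does not determine the trade-off curve.

**Hardness.** Lattice-based hardness is known for agnostic learning of halfspaces [Tie23] and for Massart noise [DKMR22]. Like the statistical-query bound of [DK22], those arguments lift distributions concentrated near parallel hyperplanes by polynomial features, and we do the same. Our random rescaling is related to the varying lattice spacings in [DK22, DKMR22]. Massart noise constrains one level set of $\eta$, whereas attainability constrains all of them. Our reduction must therefore erase the label on the outer hyperplanes entirely.

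## 8 Discussion

The two extensions of the MLR model obey the same VC bound and agree on distributions with full support. One is testable in polynomial time, and the other is not under the CLWE assumption. We leave two quantitative questions open.

**Efficient rates.** The exponents in Theorems 4.1 and 5.1 are large, and we have not optimized them. We attain the $n^{-1/2}$ rate only for closeness testing. It remains open whether an efficient test attains the local rates of [SWM26] up to a factor polynomial in $d$.

**Constant separation.** Theorem 6.1 excludes running time $\operatorname{poly}(d,1/\varepsilon)$. It does not exclude a test over $\mathcal M_{\rm half}$ that runs in polynomial time for each fixed $\varepsilon$.

## A Preliminaries

### A.1 Forster transforms

**Lemma A.1** ([DKT21, DTK23, DR24])**.** *Given nonzero $x_1,\dots,x_m\in\mathbb R^D$, one can compute in deterministic strongly polynomial time a subspace $V$ of some dimension $k\ge1$ and a linear bijection $M:V\to\mathbb R^k$ with the following properties. The set $I_V=\{i:x_i\in V\}$ has at least $km/D$ elements, and the unit vectors $y_i=Mx_i/\|Mx_i\|$ satisfy*
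$$\frac1{|I_V|}\sum_{i\in I_V}\langle b,y_i\rangle^2\ge\frac{\|b\|^2}{2k}\qquad\text{for all }b\in\mathbb R^k. \tag{6}$$

The algorithm of [DTK23] is randomized, and that of [DR24] is deterministic. On the span of the vectors, each returns either such a map or a proper subspace containing more than its proportional share of the vectors. In the second case one recurses on that subspace.

### A.2 A dual description of benchmarks

For $v\in[-1,1)$ and a trade-off function $f$, let
$$L_v(\alpha,\beta)=\tfrac12\bigl[(1-v)(1-\beta)-(1+v)\alpha\bigr],\qquad J_f(v)=\max_{\alpha\ge0}L_v(\alpha,f(\alpha)).$$
The maximum is attained in $[0,1]$. Note that $L_v(\alpha+\varepsilon,\beta+\varepsilon)=L_v(\alpha,\beta)-\varepsilon$.

**Lemma A.2.** *Let $f$ and $T$ be trade-off functions and $\varepsilon>0$.*

*(i) For $\alpha>0$ and $\beta\in\mathbb R$, we have $\beta<f(\alpha)$ if and only if $L_v(\alpha,\beta)>J_f(v)$ for some $v$.*

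*(ii) $T\succeq f^\varepsilon$ if and only if $J_T(v)\le J_f(v)+\varepsilon$ for all $v$.*

*(iii) $J_{T(P,Q)}(v)=\int(\eta-v)_+\,d\mu$.*

*Proof.* (i) If $\beta\ge f(\alpha)$, then $L_v(\alpha,\beta)\le J_f(v)$ for every $v$. Conversely, $f$ is convex and nonincreasing on $[0,\infty)$. It therefore has a supporting line at $\alpha$ with slope $-(1+v)/(1-v)$ for some $v\in[-1,1)$. For this $v$, we have $J_f(v)=L_v(\alpha,f(\alpha))$, which is less than $L_v(\alpha,\beta)$ when $\beta<f(\alpha)$.

(ii) Since $T\ge0$, the relation $T\succeq f^\varepsilon$ says that $T(\alpha)+\varepsilon\ge f(\alpha+\varepsilon)$ for all $\alpha$. Apply (i) to the points $(\alpha+\varepsilon,T(\alpha)+\varepsilon)$.

(iii) Every test $\varphi$ satisfies $L_v(E_P\varphi,E_Q[1-\varphi])=\int(\eta-v)\varphi\,d\mu$. Maximize over $\varphi$. ∎

## B Proofs for Sections 2 and 3

### B.1 Proof of Proposition 2.1

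For each rational $v\in[-1,1)$, choose a halfspace or trivial set $H_v$ equal to $\{\eta>v\}$ almost everywhere. If $v<v'$, then $H_{v'}\setminus H_v$ is null, so it has empty interior. The difference of two halfspaces with distinct unit normals has nonempty interior. Hence there is a single $w$ with $H_v=\{z:\langle w,z\rangle\in U_v\}$ for all $v$, where each $U_v\subseteq\mathbb R$ is upward closed.

Set $u(t)=\sup\{v:t\in U_v\}$, with $\sup\emptyset=-1$. Then $u$ is nondecreasing, and $\eta=u(\langle w,\cdot\rangle)$ almost everywhere. ∎

### B.2 Proof of Theorem 3.1

Write $D=d+1$ and $\eta_i=u(\langle w,z_i\rangle)$.

**Step 1: one layer.** Apply Lemma A.1 to the vectors $x_i=(z_i,1)$, $i\in A$. In Steps 1–3, $\mathbb E$ denotes the average over $i\in I_V$.

The last coordinate is a nonzero linear functional on $V$. So there is a nonzero $a\in\mathbb R^k$ with $\langle a,Mx_i\rangle=1$ for all $i\in I_V$. Multiply $M$ by a positive scalar so that $\|a\|=1$; this does not change the $y_i$. Define the weights
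$$\omega_i=\langle a,y_i\rangle=1/\|Mx_i\|\in(0,1],$$
and the layer
$$I=\bigl\{i\in I_V:\ \omega_i\ge1/(2\sqrt k)\bigr\}.$$
By (6),
$$\frac1{2k}\le\mathbb E\omega^2\le\frac1{4k}+\frac{|I|}{|I_V|}.$$
Therefore
$$|I|\ge\frac{|I_V|}{4k}\ge\frac{|A|}{4D}. \tag{7}$$
These objects depend only on the points.

**Step 2: a weighted covariance inequality.** Let $r=\mathbb E[(\eta-v)y]\in\mathbb R^k$, and let $c$ be a median of $(\eta_i)_{i\in I_V}$ under the weights $\omega_i$. We claim that
$$\mathbb E\bigl[\omega|\eta-c|\bigr]\le2k\|r\|. \tag{8}$$

There is $b_0\in\mathbb R^k$ with $\langle w,z_i\rangle=\langle b_0,Mx_i\rangle$ on $I_V$. If $b_0$ is a multiple of $a$, then $\eta$ is constant on $I_V$ and (8) is trivial. Otherwise, let $b$ be the normalized component of $b_0$ orthogonal to $a$, and put $t_i=\langle b,Mx_i\rangle$. Then $t_i$ is an increasing affine function of $\langle w,z_i\rangle$, so $\eta_i$ is a nondecreasing function of $t_i$. Also $\omega_it_i=\langle b,y_i\rangle$.

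For every $\theta\in\mathbb R$, inequality (6) and $\|y_i\|=1$ give
$$\mathbb E\bigl[\omega|t-\theta|\bigr]=\mathbb E|\langle b-\theta a,y\rangle|\ge\frac{\mathbb E\langle b-\theta a,y\rangle^2}{\|b-\theta a\|}\ge\frac{\|b-\theta a\|}{2k}\ge\frac1{2k}. \tag{9}$$

Consider the linear functional
$$\Gamma(F)=\mathbb E[\omega]\,\mathbb E[\omega tF]-\mathbb E[\omega t]\,\mathbb E[\omega F],\qquad F\in\mathbb R^{I_V}.$$
It vanishes on constants. Since $a,b$ are orthonormal,
$$\Gamma(\eta)=\Gamma(\eta-v)=\bigl\langle\mathbb E[\omega]\,b-\mathbb E[\omega t]\,a,\ r\bigr\rangle\le\|\mathbb Ey\|\,\|r\|\le\|r\|. \tag{10}$$

For a lower bound, fix $\lambda\in[-1,1]$. Put $H=\{i\in I_V:\eta_i>\lambda\}$, $W_+=\mathbb E[\omega\mathbf 1_H]$ and $W_-=\mathbb E[\omega\mathbf 1_{H^c}]$. By monotonicity there is $\theta$ with $t\ge\theta$ on $H$ and $t\le\theta$ on $H^c$. Expanding $\Gamma$ and using (9),
$$\Gamma(\mathbf 1_H)=W_-\,\mathbb E[\omega(t-\theta)\mathbf 1_H]+W_+\,\mathbb E[\omega(\theta-t)\mathbf 1_{H^c}]\ \ge\ \frac{\min(W_+,W_-)}{2k}.$$
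Integrate over $\lambda\in[-1,1]$. The left side integrates to $\Gamma(\eta)$. The minimum equals $W_+$ for $\lambda>c$ and $W_-$ for $\lambda<c$, so it integrates to $\mathbb E[\omega|\eta-c|]$. Together with (10), this proves (8).

**Step 3: the bound on the layer.** We have $|\mathbb E[\omega(\eta-v)]|=|\langle a,r\rangle|\le\|r\|$. With (8), this gives $|c-v|\,\mathbb E\omega\le(2k+1)\|r\|$. Hence
$$\mathbb E\bigl[\omega|\eta-v|\bigr]\le(4k+1)\|r\|\le5k^{3/2}\|r\|_\infty .$$
Since $\omega_i\ge1/(2\sqrt k)$ on $I$,
$$\sum_{i\in I}|\eta_i-v|\le10D^2\max_{j\le k}\Bigl|\sum_{i\in I_V}(\eta_i-v)\,y_{ij}\Bigr|. \tag{11}$$

**Step 4: iteration.** Add to $\Phi(A)$ the $2k$ vectors $\pm(y_{ij})_{i\in I_V}$, $j\le k$, extended by zero. Remove $I$ and repeat on the remaining indices.

The layers partition $A$. There are at most $n$ of them, so $|\Phi(A)|\le2Dn$. By (7), there are also at most $1+4D\log n\le5D\log n$ of them. Summing (11) over the layers proves (2). ∎

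### B.3 Proof of Corollary 3.1

If $P=Q$, the labels are independent uniform signs given $Z_{1:n}$. Hoeffding's inequality and a union bound over $\Phi([n])$ bound the rejection probability by $\delta/2$.

Under the alternative, $\int|\eta|\,d\mu=d_{\rm TV}(P,Q)\ge3K\lambda/n$. By Hoeffding's inequality, $\sum_i|\eta_i|>2K\lambda$ with probability at least $1-\delta/2$. Theorem 3.1 with $v=0$ then gives $\phi\in\Phi([n])$, chosen without the labels, with $\sum_i\eta_i\phi_i>2\lambda$. Conditionally on the points, $\sum_i(B_i-\eta_i)\phi_i\ge-\lambda$ with probability at least $1-\delta/2$. On both events the test rejects. ∎

## C Proofs for Section 4

### C.1 Proof of Proposition 4.1

Norms in this proof are taken under the uniform distribution on $[n]$.

**The good event.** Condition on $Z_{1:n}$. Consider all runs of at most $q^2$ rounds in which Step 2 picks arbitrary members of the sets $\Phi(A)$ and Step 3 always updates. This collection of runs does not depend on the responses. Each round has at most $(2Dn)^q$ choices, where $D=d+1$, so there are at most $2(2Dn)^{q^3}$ runs.

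To each run associate its last vector $\phi$, if any, and the at most $n+1$ indicator vectors of the sets $\{i:g_i>v\}$ for its final $g$. By Hoeffding's inequality, all these vectors $\phi'$ satisfy
$$|\langle B-\eta,\phi'\rangle_n|\le\tau, \tag{12}$$
except with probability at most
$$4(n+2)(2Dn)^{q^3}\exp\bigl(-n/(2q^2)\bigr).$$
Since $q=O(d^3\gamma^{-1}\log n)$, this is at most $\delta/2$ under the assumed bound on $n$.

Fix also a monotone ridge function $\eta^\circ$ with $\mathbb E|\eta-\eta^\circ|\le\zeta+\tau$. Except with probability $e^{-n\tau^2/2}\le\delta/2$,
$$\|\eta-\eta^\circ\|_1\le\zeta':=\zeta+2\tau .$$
We work on the intersection of these events. Inequality (3) follows from (12).

**Termination.** Whenever the algorithm updates, (12) gives $\langle\eta-g,\phi\rangle_n>2\tau$. Thus
$$\|\eta-g-\tau\phi\|_2^2\le\|\eta-g\|_2^2-3\tau^2 .$$
Clipping cannot increase the distance to $\eta$. The initial squared distance is at most one, so there are at most $q^2/3$ updates. The algorithm therefore stops in Step 3.

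**Accuracy.** Consider the final round. Let $\bar g_i$ be the midpoint of the interval containing $g_i$, so that $\|g-\bar g\|_\infty\le\tau$. Apply Theorem 3.1 to $\eta^\circ$ in each cell, with $v$ equal to that cell's midpoint. Joining the maximizers gives an admissible choice $\phi^*$ for Step 2 with
$$\|\eta^\circ-\bar g\|_1\le K\langle\eta^\circ-\bar g,\phi^*\rangle_n .$$
The stopping rule and the maximality in Step 2 give $\langle B-g,\phi^*\rangle_n\le3\tau$. Since (12) applies to $\phi^*$,
$$\langle\eta^\circ-\bar g,\phi^*\rangle_n\le3\tau+\tau+\tau+\zeta'.$$
Consequently,
$$\|\eta-g\|_1\le\zeta'+\tau+K(5\tau+\zeta')\le2K\zeta+8K\tau\le2K\zeta+\gamma .$$

For a finite-precision implementation, round the entries of each $\Phi(A)$ to a dyadic grid in $[-1,1]$, with error at most $\tau/2$. The good event and termination are unaffected. The term $8K\tau$ becomes at most $9K\tau$, which is still at most $\gamma$. ∎

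### C.2 Proofs of Theorem 4.1 and Corollary 4.1

Write $T=T(P,Q)$ and $\gamma=\varepsilon/8$. Apply the Dvoretzky–Kiefer–Wolfowitz inequality to $\eta_1,\dots,\eta_n$ and integrate the distribution functions. By Lemma A.2(iii), with probability at least $1-\delta/2$,
$$\sup_{v\in[-1,1)}\Bigl|\frac1n\sum_i(\eta_i-v)_+-J_T(v)\Bigr|\le\gamma. \tag{13}$$
Let $\mathcal E$ be the event that (3), (4) and (13) hold. It has probability at least $1-\delta$ and does not depend on $f_0$. Directly from the definitions,
$$L_v(\hat\alpha_A,\hat\beta_A)=\frac1n\sum_{i\in A}(B_i-v)-\frac\varepsilon2. \tag{14}$$

**Type I error.** Suppose $T\succeq f_0$. On $\mathcal E$, for every $A\in\mathcal A$ and every $v$,
$$L_v(\hat\alpha_A,\hat\beta_A)\le J_T(v)+2\gamma-\varepsilon/2\le J_{f_0}(v).$$
By Lemma A.2(i), the test does not reject.

**Type II error.** Suppose $T\not\succeq f_0^\varepsilon$ and $2K\zeta\le\varepsilon/8$. By Lemma A.2(ii), some $v$ has $J_T(v)>J_{f_0}(v)+\varepsilon$. Take $A=\{i:g_i>v\}$.

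If exactly one of $g_i$ and $\eta_i$ exceeds $v$, then $|\eta_i-v|\le|\eta_i-g_i|$. So (4) gives
$$\frac1n\sum_{i\in A}(\eta_i-v)\ge\frac1n\sum_i(\eta_i-v)_+-2\gamma .$$
With (3), (13) and (14), this yields on $\mathcal E$
$$L_v(\hat\alpha_A,\hat\beta_A)\ge J_T(v)-4\gamma-\varepsilon/2=J_T(v)-\varepsilon>J_{f_0}(v).$$
By Lemma A.2(i), the test rejects.

**Confidence band.** On $\mathcal E$, the benchmark $T$ itself is not rejected. Thus all points $(\hat\alpha_A,\hat\beta_A)$ lie on or above its graph, and convexity gives $\hat U\succeq T$. It follows that $\hat U$ is a trade-off function and is not rejected. If $\zeta\le\varepsilon/(16K)$, the type II argument with $f_0=\hat U$ gives $T\succeq\hat U^\varepsilon$. ∎

## D Proof of Theorem 5.1

For independent copies $Z,Z'$, define the ranking loss
$$\rho(w')=\mathbb E\bigl[(\eta(Z)-\eta(Z'))_+\mathbf 1\{\langle w',Z-Z'\rangle\le0\}\bigr].$$
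Set
$$\rho_0=\varepsilon^2/200,\qquad N=\lceil Cd\rho_0^{-1}\log(1/\rho_0)\rceil,\qquad\gamma=1/(50N).$$
Run Algorithm 1 with accuracy $\gamma$ on $n=2m$ observations. By Proposition 4.1, $n=\widetilde O(d^{20}\varepsilon^{-10})$ ensures $n^{-1}\sum_i|g_i-\eta_i|\le\gamma$, except with probability $1/50$.

**Step 1: a feasible linear program.** For $j\le m$, put $W_j=Z_{2j-1}-Z_{2j}$. Draw $N$ independent pairs $(j,U)$ uniformly from $[m]\times[0,2]$. Keep a draw if $U<g_{2j-1}-g_{2j}$.

The probability that a draw is kept although $\eta_{2j-1}\le\eta_{2j}$ is at most
$$\frac1{2m}\sum_{i=1}^{2m}|g_i-\eta_i|\le\gamma .$$
So, except with probability $1/50$, every kept draw has $\eta_{2j-1}>\eta_{2j}$, and hence $\langle w,W_j\rangle>0$. Linear programming then finds $\hat w$ with $\langle\hat w,W_j\rangle\ge1$ for all kept draws.

**Step 2: small ranking loss.** Given the data, the sets
$$\{(j,U):\ U<g_{2j-1}-g_{2j},\ \langle w',W_j\rangle\le0\},\qquad w'\in\mathbb R^d,$$
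form a class of VC dimension at most $d$. By the $\varepsilon$-net theorem [BEHW89], except with probability $1/50$, the $N$ draws meet every such set of measure greater than $\rho_0/8$. They miss the set indexed by $\hat w$. Therefore
$$\frac1m\sum_{j\le m}(g_{2j-1}-g_{2j})_+\mathbf 1\{\langle\hat w,W_j\rangle\le0\}\le\frac{\rho_0}4 .$$
Replacing $g$ by $\eta$ adds at most $2\gamma$.

After this replacement, the summands are halfspace indicators times a fixed bounded function, evaluated on $m$ i.i.d. pairs. By the VC law of large numbers and contraction [Ver18], their average is within $C\sqrt{d/m}$ of $\rho(w')$ for all $w'$, except with probability $1/50$. Hence $\rho(\hat w)\le\rho_0$.

**Step 3: a monotone link exists.** Put $t=\langle\hat w,Z\rangle$ and $t'=\langle\hat w,Z'\rangle$. For $\lambda\in[-1,1]$, let $\varphi_\lambda(t)$ be a randomized upper-threshold test with mean $\mathbb P(\eta(Z)>\lambda)$. Choose these tests nonincreasing in $\lambda$, and put
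$$a_\lambda=\mathbb E\bigl[\mathbf 1\{\eta>\lambda\}(1-\varphi_\lambda(t))\bigr]=\mathbb E\bigl[\mathbf 1\{\eta\le\lambda\}\varphi_\lambda(t)\bigr].$$
If $\varphi_\lambda(t)<1$ and $\varphi_\lambda(t')>0$, then $t\le t'$. Thus
$$\rho(\hat w)=\int_{-1}^1\mathbb P\bigl(\eta(Z)>\lambda\ge\eta(Z'),\ t\le t'\bigr)\,d\lambda\ \ge\ \int_{-1}^1a_\lambda^2\,d\lambda .$$
The function $u^\circ=-1+\int_{-1}^1\varphi_\lambda\,d\lambda$ is nondecreasing with values in $[-1,1]$. By Cauchy–Schwarz,
$$\mathbb E|\eta(Z)-u^\circ(t)|\le2\int_{-1}^1a_\lambda\,d\lambda\le2\sqrt{2\rho_0}=\varepsilon/5. \tag{15}$$

**Step 4: fitting the link.** Compute the isotonic least-squares fit $\hat u$ of $B$ on $\langle\hat w,Z\rangle$ from $n$ fresh observations. Nondecreasing functions into $[-1,1]$ are averages of $\pm1$-valued threshold functions, so their Rademacher complexity is $O(n^{-1/2})$. By contraction, except with probability $1/50$,
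$$\mathbb E(\hat u(t)-\eta(Z))^2\le\mathbb E(u^\circ(t)-\eta(Z))^2+Cn^{-1/2}\le2\varepsilon/5+Cn^{-1/2}\le\varepsilon .$$
The five failure probabilities sum to $1/10$.

Finally, consider the two-sample setting. The set $\{u^\circ(t)>v\}$ depends only on the projection. By (15), the integral of $\eta-v$ over this set is at least $J_{T(P,Q)}(v)-\varepsilon$. Hence $J_{T(P,Q)}\le J_{T_{\hat w}}+\varepsilon$, and Lemma A.2(ii) gives $T(P,Q)\succeq T_{\hat w}^\varepsilon$. The relation $T_{\hat w}\succeq T(P,Q)$ is data processing. ∎

## E Proof of Theorem 6.1

Suppose such a test exists, with sample size $n=n(d)$. Write $f_0=T(P_0,Q_0)$ for a pair on a finite set $\{1,\dots,R\}$ with nondecreasing likelihood ratio. Since $f_0(0)>0$, we have $\kappa:=d_{\rm TV}(P_0,Q_0)<1$.

Given a large CLWE dimension $h$, put $d=\max\{h^3,\lceil h^{1/a}\rceil\}$. Choose a constant $c$ so large that $\Delta=h^{-c}$ satisfies $nh\sqrt\Delta\to0$. We use CLWE with $\sigma=\Delta^2$.

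**Step 1: construction.** To produce an observation with label $b\in\{-1,1\}$, take a fresh CLWE sample $(G,z)$. Let $z'\in[-1/2,1/2)$ represent $z+b\Delta$ modulo one. Draw $S\sim\mathrm{Unif}[1,2]$ and set
$$x=S\,(G,z')\in\mathbb R^{h+1}.$$
Independently draw $x_0$ from $P_0$ if $b=-1$ and from $Q_0$ if $b=1$. Output
$$(x_0,\ x,\ xx^\top,\ x_0\,xx^\top), \tag{16}$$
padded with zeros to dimension $d$. Round each coordinate to a dyadic grid of width between $\Delta/(2h^3)$ and $\Delta/h^3$. Give the test $n$ observations with each label.

In the uniform case, the law of $x$ does not depend on $b$. The output pair then has trade-off function $f_0$, and its level sets are halfspaces in the coordinate $x_0$. The test rejects with probability at most $1/3$.

**Step 2: rescaling erases the label.** Consider the planted case and fix $s$. Define the linear form
$$t(x)=x_{h+1}-\langle s,x_{1:h}\rangle,$$
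and describe $x$ in the coordinates $(x_{1:h},t(x))$. Let $k=k(G)$ be the integer with $\langle s,G\rangle+k\in[-1/2,1/2)$, and put $\xi=e+b\Delta$.

By Chebyshev's inequality, $|e|\le\Delta/2$ except with probability $4\Delta^2$. The density of $\langle s,G\rangle\sim N(0,h)$ reduced modulo one is at most $2$. So $\langle s,G\rangle$ is farther than $2\Delta$ from $\mathbb Z+1/2$, except with probability $8\Delta$. When both events hold, $z'=\langle s,G\rangle+k+\xi$. Up to $O(\Delta)$ in total variation, we may therefore assume that
$$x=S\,(G,\ k+\xi),\qquad b\,\xi\in[\Delta/2,\,3\Delta/2],$$
with $\xi$ independent of $(S,G)$. Define the ideal observation
$$x^\circ=\begin{cases}S\,(G,k),&k\ne0,\\ S\,(G,\xi),&k=0.\end{cases}$$
We claim that the laws of $x$ and $x^\circ$ are within $Ch\sqrt\Delta$ in total variation.

Condition on $\xi$ and fix an integer $j\ne0$. Put $r=1+\xi/j$, $S'=rS$ and $G'=G/r$. Then
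$$S\,(G,\ j+\xi)=S'\,(G',j).$$
We use two estimates.

- The laws of $(S',G')$ and $(S,G)$ are within $Ch\Delta$ in total variation. Indeed, each of the $h+1$ independent coordinates is rescaled by $1+O(\Delta)$.
- The events $\{k(G)=j\}$ and $\{k(G')=j\}$ differ with probability at most $6\Delta$. They restrict $\langle s,G\rangle$ to intervals whose endpoints differ by at most $(|j|+1/2)|r-1|\le3\Delta$.

Hence the subprobability laws of $x$ and $x^\circ$ on $\{k=j\}$ are within $Ch\Delta$. Sum this bound over $1\le|j|\le\Delta^{-1/2}$. By Chebyshev's inequality, $\mathbb P(|k|>\Delta^{-1/2})\le4h\Delta$. The two observations agree on $\{k=0\}$, so the claim follows.

Let $(P^\circ,Q^\circ)$ be the pair obtained by using $x^\circ$ in (16). The input to the test is within $Cnh\sqrt\Delta=o(1)$ in total variation of a sample from this pair.

**Step 3: the ideal pair is halfspace-attainable.** The ideal observations fall into three parts.

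| Part | Value of $t$ | Likelihood ratio |
|---|---|---|
| $k=0$, $b=1$ | $\Delta/2\le t\le3\Delta$ | $\infty$ |
| $k\ne0$ | $\lvert t\rvert\ge1$ | $Q_0(x_0)/P_0(x_0)$ |
| $k=0$, $b=-1$ | $-3\Delta\le t\le-\Delta/2$ | $0$ |

For $\theta\in\{1/2,3/2,\dots,R+1/2\}$, consider
$$\pi_\theta=4t^2(x_0-\theta)+t .$$
This is a linear function of the features (16).

On $\{k\ne0\}$, it has the sign of $x_0-\theta$, and its magnitude is at least $2t^2-|t|\ge1$. On $\{k=0\}$, its first term has magnitude at most $36R\Delta^2$. So for large $h$ it has sign $b$ there, with magnitude at least $\Delta/4$.

The coefficient vector of $\pi_\theta$ has $\ell^1$ norm $O(Rh^2)$, so rounding changes none of these signs. Rounding also preserves $x_0$. The three parts therefore stay disjoint and keep the stated likelihood ratios. Every level set has the form
$$\{k=0,\ b=1\}\cup\{k\ne0,\ x_0>\theta\},$$
which equals the halfspace $\{\pi_\theta>0\}$ almost everywhere. Thus $(P^\circ,Q^\circ)\in\mathcal M_{\rm half}$.

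**Step 4: the ideal pair is an alternative.** Let $p=\mathbb P(k=0)$, so $p\ge1/(C\sqrt h)$. Then
$$d_{\rm TV}(P^\circ,Q^\circ)=p+(1-p)\kappa .$$
By Lemma A.2(iii), $J_{T(P,Q)}(0)=d_{\rm TV}(P,Q)/2$ for every pair. For large $h$, it follows that
$$J_{T(P^\circ,Q^\circ)}(0)-J_{f_0}(0)=\frac{p(1-\kappa)}2>\frac1h\ge d^{-a}.$$
Lemma A.2(ii) gives $T(P^\circ,Q^\circ)\not\succeq f_0^\varepsilon$.

Thus, for every $s$, the test rejects with probability at least $2/3-o(1)$ in the planted case. In the uniform case it rejects with probability at most $1/3$. The reduction runs in time polynomial in $h$, which contradicts the CLWE assumption. ∎
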